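\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\Item}[1]{\medskip\noindent #1\ }
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\w}[1]{\mathit{#1}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Alt}{\mid\!\!\mid}
\newcommand{\emit}[2]{\overline{#1}\,#2}
\newcommand{\matchv}[4]{[#1\unrhd #2]\,#3,#4}
\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\wact}[1]{\stackrel{#1}{\Rightarrow}}
\newcommand{\infer}[2]{\begin{array}{c}#1\\ \hline #2\end{array}}
\newcommand{\eval}{\Downarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\tw}{\mathsf{w}}
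\newcommand{\tn}{\mathsf{n}}
\newcommand{\tr}{\mathsf{r}}
\newcommand{\tok}[1]{\langle #1\rangle}
\newcommand{\spi}{S\pi}

\begin{document}

\title{On time-dependent affine usages in signal-based communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a type system for the synchronous $\pi$-calculus in which the usage
of a signal may depend on time in an {\em arbitrary} way, even when the
signal is stored in data or sent on another signal. This solves a problem
left open by Amadio and Dogguy. We extend their {\em determinacy} theorem to
this system and to interactions with typed observers. On a syntactic fragment
with first-class sets we remove its semantic hypothesis on programs, and we
show that no effective system can do so for all their programs. Usages can be
{\em inferred}: typability is coNP-complete.
\end{abstract}

\section{Introduction}\label{intro-sec}
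In a {\em synchronous} system all threads advance together through a sequence
of instants. In the $\spi$-calculus \cite{A07} the threads communicate on
{\em signals}, which may carry the names of other signals. An emission
$\emit{s}{v}$ stays visible until the instant is over. The statement
$s(x).P,K$ receives any one of the values emitted on $s$. If there is none,
then $K$ runs in the next instant, and it may use the list $!t$ of all the
values emitted on a signal $t$, in an unspecified order. Thus there are two
sources of non-determinism: the choice of a value and the order of a list.

Amadio and Dogguy \cite{AD08} control both by a type system with five kinds
of signal usages. To our knowledge, theirs is the strongest type-based
determinacy theorem for a synchronous calculus with first-class signals. A
variant of their client-server example shows where it stops.
{\footnotesize
\[
\begin{array}{lcl}
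\w{Server}(s)&=&\s{pause}.\w{Handle}(!s,s)\\
\w{Handle}(\ell,s)&=&\matchv{\ell}{\s{cons}(q,\ell')}
   {(\w{Reply}(q)\mid\w{Handle}(\ell',s))}{\w{Server}(s)}\\
\w{Reply}(q)&=&\matchv{q}{\s{req}(t,x)}{\emit{t}{f(x)}}{0}\\
\w{Client}(s,t,x)&=&\emit{s}{\s{req}(t,x)}\mid\s{pause}.\w{Wait}(s,t)\\
\w{Wait}(s,t)&=&t(y).\w{Client}(s,t,y),0~.
\end{array}
\]}%
This client uses one reply signal $t$ for all its requests. With each request
it gives away the right to emit on $t$ {\em in the next instant}, and it keeps
the rights for the later instants. Three difficulties arise.

First, the client has no type in \cite{AD08}. There a usage is constant from
the second instant on, and a usage nested in a message cannot depend on time
at all. A theory of more general usages is left as an open problem
\cite[footnote 3]{AD08}. Second, the typing of the server rests on a
{\em semantic hypothesis}: one must prove separately that permuting the list
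given to $\w{Handle}$ yields a bisimilar program. Third, the theorem
\cite[theorem 18]{AD08} compares runs without interaction, up to a typed
bisimilarity that is not preserved by parallel composition. Indeed, if $s$
can only be read at the end of the instant, that relation identifies
$\emit{s}{v}$ with $0$.

We address the three points. The starting observation is that a single affine
resource is enough, namely the right to emit on a given signal in a given
instant. We describe a usage as a {\em set of access paths} to such rights. A
path may go through constructors, through communications, and through time.
The results are as follows.
\begin{enumerate}
\item Determinacy holds for arbitrary usages, nested at will, in every
interaction with typed observers, and up to a congruence. If the unordered
lists are handled as sets, which is a syntactic condition, no semantic
hypothesis on programs is needed. Otherwise it is needed only where an
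unordered list is read as an ordered one (theorem \ref{det-thm}).
\item Every program typable in \cite{AD08} is covered. For these programs the
conclusion of \cite{AD08} holds with {\em untyped} bisimilarity (corollary
\ref{old-cor}).
\item A typable program has least usages. They need not be regular, and yet
typability is decidable, in fact coNP-complete (theorem \ref{inf-thm}).
\item One might hope to drop the semantic hypothesis and lose nothing. This is
false. No effective system that guarantees determinacy accepts all the
programs of \cite{AD08}, and one of these programs is not even equivalent to
a program of our syntactic fragment (theorem \ref{limit-thm}).
\end{enumerate}

Several ingredients have precedents. Linear usages of channels go back to
\cite{KPT99}. Terauchi and Aiken \cite{TA08} obtain determinism by passing
capabilities along with messages. Padovani \cite{P15} lets processes share a
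data structure when they use disjoint linear parts of it, and he reconstructs
regular types. These calculi have no instants. Temporal session types
\cite{DHP18} have a `next' modality, for point-to-point channels. Recent work
on determinacy with clocks and priorities \cite{LMS26} concerns an extension
of CCS without name passing. Our inference procedure follows the familiar
reading of constructors as stack operations \cite{R98}. The counterexample in
the last result adapts the `copy elimination' obstruction from the theory of
object-creating queries \cite{AK89,VVAG97}.

Section \ref{spi-sec} recalls the calculus, section \ref{typing-sec} presents
the type system, and section \ref{results-sec} states the results. Further
examples and all the proofs are in the appendices.

\section{Definition of the $\spi$-calculus}\label{spi-sec}
The calculus is that of \cite{AD07,AD08}. We present its transitions up to
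structural equivalence, which shortens the proofs.

\subsection{Programs and expressions}
Variables $x,y,\ldots$ include signal names $s,t,\ldots$ {\em Values} $v$ are
built from signal names and constructors $\s{c}$. {\em Expressions} $e$ are
built from variables, constructors, and function symbols $f$. Expressions $r$
may also contain {\em dereferences} $!s$. We let $u$ stand for a variable or a
value, and we write vectors in boldface. Programs and continuations are:
\[
\begin{array}{lcl}
P&::=&0\Alt A(\vc{e})\Alt\emit{s}{e}\Alt s(x).P,K\Alt[s_1=s_2]P_1,P_2\Alt\\
&&\matchv{u}{\s{c}(\vc{x})}{P_1}{P_2}\Alt\nu s\,P\Alt P_1\mid P_2\\
K&::=&A(\vc{r})~.
\end{array}
\]
A reception binds $x$ in $P$, and a matching binds the distinct variables
$\vc{x}$ in $P_1$. Each identifier $A$ has one equation $A(\vc{x})=P$, where
$P$ has no free variables besides $\vc{x}$. We abbreviate $\nu s\ s(x).0,K$,
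with $s$ fresh, to $\s{pause}.K$. A program written in the place of a
continuation stands for a call to an identifier with that body. Lists
$[v_1;\ldots;v_n]$ are built with $\s{nil}$ and $\s{cons}$.

A term is {\em closed} if its free variables are signal names. A closed,
well-sorted expression has a unique value, written $e\eval v$. Evaluation
creates no names and commutes with permutations of names, as the renaming of
bound names requires.

\subsection{Transitions and bisimulation}
Bound variables can be renamed. Outside receptions and matchings, we also
identify programs by the commutative monoid laws for $\mid$ and $0$, the
exchange of restrictions, and $(\nu s\,P)\mid Q=\nu s\,(P\mid Q)$ for $s$ not
free in $Q$. A program is then a restricted product of {\em threads}, that
is, of calls, emissions, receptions, and matchings. The relation $\act{\tau}$
on closed programs is the closure of the following rules under parallel
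composition and restriction:
\[
\begin{array}{rcll}
A(\vc{e})&\act{\tau}&[\vc{v}/\vc{x}]P&\mbox{if }A(\vc{x})=P,\ \vc{e}\eval\vc{v}\\
{}[s_1=s_2]P_1,P_2&\act{\tau}&P_1&\mbox{if }s_1=s_2\mbox{ (otherwise to }P_2)\\
{}\matchv{v}{\s{c}(\vc{x})}{P_1}{P_2}&\act{\tau}&[\vc{v}/\vc{x}]P_1
 &\mbox{if }v=\s{c}(\vc{v})\mbox{ (otherwise to }P_2)\\
\emit{s}{e}\mid s(x).P,K&\act{\tau}&\emit{s}{e}\mid[v/x]P&\mbox{if }e\eval v~.
\end{array}
\]
A program with no $\tau$ transition is {\em suspended}, and it moves to the
next instant:
\[
\nu\vc{s}\,\Big(\prod_i\emit{s_i}{e_i}\ \Big|\ \prod_j t_j(x).P_j,K_j\Big)
\ \act{N}\ \nu\vc{s}\,\prod_j V(K_j)
\qquad(s_i\neq t_j\mbox{ for all }i,j).
\]
Here the threads {\em emit} the sets $E(s)=\set{v\mid\exists i\ (s_i=s,\
e_i\eval v)}$, and $V$ is any function such that each $V(s)$ lists $E(s)$
without repetition. We write $V\Vdash E$ for this condition. The call $V(K)$
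results from $K$ by putting $V(s)$ for every $!s$.

A program also has input actions $P\act{sv}P\mid\emit{s}{v}$ and output
actions
\[
\nu\vc{t}\,\nu\vc{t}'\,(\emit{s}{e}\mid P)\act{\nu\vc{t}\,\emit{s}{v}}
\nu\vc{t}'\,(\emit{s}{e}\mid P),
\]
where $s$ is free, $e\eval v$, and $\vc{t}$ are the restricted names that occur
in $v$. We write $P\searrow s$ if $P$ has an output action on $s$. Let
$\wact{\tau}$ be $(\act{\tau})^*$, let $\wact{N}$ be $\wact{\tau}\act{N}$, and
let $\wact{\alpha}$ be $\wact{\tau}\act{\alpha}\wact{\tau}$ for the other
actions. {\em Labelled bisimilarity} $\approx$ is the largest symmetric
relation on simply typed programs such that $P\approx Q$ and
$P\act{\alpha}P'$, with the bound names of $\alpha$ fresh, imply
$Q\wact{\alpha}Q'$ for some $Q'\approx P'$. We need it only for the comparison
with \cite{AD08}.

\begin{fact}[\cite{AD07}]\label{cong-fact}
If $P\approx Q$ then $(P\mid R)\approx(Q\mid R)$ and $\nu s\,P\approx\nu s\,Q$.
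\end{fact}

\section{An affine type system}\label{typing-sec}
A type has two components. Its {\em sort} says whether a signal may have
several emitters, and if so it restricts the ways of reading the signal. Its
{\em usage} ensures that the other signals have at most one emitter in each
instant.

\subsection{Sorts}\label{sort-sec}
We fix a possibly infinite set of sorts with a {\em shift} map $\up$. A value
that has sort $\sigma$ now will have sort $\up\sigma$ in the next instant. The
reader may take $\up$ to be the identity on a first reading. There are two
classes of sorts.
\begin{itemize}
\item A {\em signal sort} $\sigma$ is either {\em exclusive} or {\em shared},
and it has a {\em payload} sort $\sigma^\circ$. Its shift is an arbitrary
signal sort.
\item A {\em data sort} $\sigma$ has declarations
$\s{c}:(\sigma_1,\ldots,\sigma_n)\to\sigma$, at most one for each $\s{c}$. Its
shift is a data sort whose declarations are the
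$\s{c}:(\up\sigma_1,\ldots,\up\sigma_n)\to\up\sigma$.
\end{itemize}
A {\em list sort over} $\sigma$ is a data sort $\lambda$ whose constructors
are $\s{nil}$ and $\s{cons}:(\sigma,\lambda)\to\lambda$. Some list sorts are
declared to be {\em set sorts}, and $\up\lambda$ is one exactly when $\lambda$
is. A sort is {\em rigid} if no set sort can be reached from it by passing
zero or more times to a constructor argument. In particular, signal sorts are
rigid.

The equivalence $\sim_\sigma$ on values of sort $\sigma$ is defined by
induction on values. On a signal sort it is equality. On a set sort, two lists
are related if their elements are related after a permutation. On the other
data sorts, two values are related if they have the same constructor and
related arguments. Constructors preserve $\sim$, we have
${\sim_\sigma}\subseteq{\sim_{\up\sigma}}$, and $\sim$ is equality on rigid
sorts.

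Function symbols are primitives with declared sorts. As in \cite{AD08}, we
assume that they respect these sorts and map related arguments to related
results. The latter is automatic if the arguments have rigid sorts. Typical
primitives on sets are cardinality, membership, and the sorting of name-free
data.

Parameters, binders, and matchings carry their sorts, and an $N$ transition
shifts the sorts of the restricted names. Programs are sorted in the usual way
under an assignment $\Sigma$ of sorts to variables, except that the arguments
of a continuation are sorted under $\up\Sigma$. In these arguments, $!s$ may
have any list sort over $\up(\Sigma(s)^\circ)$.

An {\em iterator} is an identifier with an equation
\[
A(\ell,\vc{y})=\matchv{\ell}{\s{cons}(x,\ell')}{(P\mid A(\ell',\vc{y}))}{Q}
\qquad(\ell,\ell'\mbox{ not free in }P,Q),
\]
where $x,\ell,\ell',\vc{y}$ are distinct. An {\em iteration} is an instance of
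the right-hand side, with variables or values for $\ell,\vc{y}$. A program is
{\em well sorted} if, in addition to the above, it satisfies:
\begin{description}
\item[(S1)] In $s(x).P,K$ with $s$ shared, $x$ is not free in $P$.
\item[(S2)] A matching on a set sort has the pattern $\s{nil}$ or is an
iteration.
\item[(S3)] If $!s$ occurs and $s$ is shared, then the payload sort of $s$ is
rigid.
\end{description}
All programs and equations are assumed to be well sorted. An occurrence of
$!s$ is {\em raw} if $s$ is shared and the occurrence does not have a set
sort. The {\em continuations of} a program are those that occur in it or in an
equation reachable from it. A program is {\em raw-free} if none of its
continuations has a raw dereference. The raw-free programs form the syntactic
fragment announced in the introduction.

\subsection{Usages}
A {\em selector} $\s{c}_i$ names the $i$-th argument of the constructor
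$\s{c}$. We write $\s{hd}$ and $\s{tl}$ for the selectors of $\s{cons}$. A
{\em token} is a word $a_1\cdots a_m\tw$, where $m\geq0$ and each $a_j$ is a
selector or one of the letters $\tn,\tr$. Tokens are taken modulo
$\tn\,\s{c}_i=\s{c}_i\,\tn$. A token denotes a right on a value:
\[
\begin{array}{ll}
\tw&\mbox{the right to emit on this signal in the current instant},\\
\tn\,p&\mbox{the right }p\mbox{, one instant later},\\
\s{c}_i\,p&\mbox{the right }p\mbox{ on the $i$-th argument, if the constructor is }\s{c},\\
\tr\,p&\mbox{the right }p\mbox{ on the values emitted on this signal in the current instant}.
\end{array}
\]
A {\em usage} $X$ is any set of tokens. For a letter $a$ we put
\[
aX=\set{ap\mid p\in X},\qquad a^{-1}X=\set{p\mid ap\in X},\qquad
\w{elt}(X)=\set{p\mid\exists k\ \s{tl}^k\,\s{hd}\,p\in X}.
\]

A {\em resource} is a set of pairs $(x,p)$ of a variable and a token. We write
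$\leq$ for inclusion of resources and $\oplus$ for their union, which is
{\em defined only if they are disjoint}. A {\em context} $\Gamma$ assigns a
sort and a usage to finitely many variables, and so it determines a resource.
Two contexts can be added if their resources are disjoint and their sorts
agree on the common variables. The context $\up\Gamma$ results by applying
$\up$ to the sorts and $\tn^{-1}$ to the usages. We write $\Gamma,x:X$ and
leave the sort of $x$ implicit.

\subsection{Type system}
An {\em annotation} gives a usage $X^A_i$ to the $i$-th parameter of each
identifier $A$, and a usage $G_\sigma$ to each signal sort $\sigma$. We write
$G_s$ for $G_\sigma$ when $s$ has sort $\sigma$ in the current instant. It is
the set of rights that an emitter must supply with its value. Time in $G_s$
is counted {\em from the instant of the emission}, which answers the question
raised in \cite[footnote 3]{AD08}. We put $W_s=\set{\tw}$ if $s$ is exclusive
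and $W_s=\emptyset$ if $s$ is shared.

Table \ref{type-table} defines the {\em demand} $r\cdot X$, which is the
resource needed to give $r$ the usage $X$. A demand may be undefined. The
table also gives the typing rules, where a premise asserts in particular that
its sums and demands are defined. The contexts in a rule have the same sorts,
except for the bound variables. An annotation is {\em valid} if
$x_1:X^A_1,\ldots,x_n:X^A_n\vdash P$ for every equation $A(\vc{x})=P$.

\begin{table}[t]
{\footnotesize
\[
\begin{array}{|l@{\qquad}l|}
\hline&\\
x\cdot X=\set{x}\times X
&\s{c}(r_1,\ldots,r_n)\cdot X=\bigoplus_i r_i\cdot\s{c}_i^{-1}X\\[1ex]
f(\vc{r})\cdot X=\emptyset\quad\mbox{if }X=\emptyset
&{!s}\cdot X=s\cdot\tr\,\w{elt}(X)\quad\mbox{if }\w{elt}(X)\subseteq G_s\\
&\\\hline
\end{array}
\]
\[
\begin{array}{c}
(0)\ \infer{~}{\Gamma\vdash0}\qquad
(\w{par})\ \infer{\Gamma_1\vdash P_1\quad\Gamma_2\vdash P_2}
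 {\Gamma_1\oplus\Gamma_2\vdash P_1\mid P_2}\qquad
(\nu)\ \infer{\Gamma,s:X\vdash P}{\Gamma\vdash\nu s\,P}\\ \\
(\w{rec})\ \infer{\bigoplus_i e_i\cdot X^A_i\leq\Gamma}{\Gamma\vdash A(\vc{e})}\qquad
[\w{rec}]\ \infer{\bigoplus_i r_i\cdot\tn X^A_i\leq\Gamma}{\Gamma\vdash[A(\vc{r})]}\qquad
(m_s)\ \infer{\Gamma\vdash P_1\quad\Gamma\vdash P_2}{\Gamma\vdash[s_1=s_2]P_1,P_2}\\ \\
(m_{\s{c}})\ \infer{\Delta,x_1:X_1,\ldots,x_n:X_n\vdash P_1\qquad
 \Delta\oplus u\cdot\bigcup_i\s{c}_iX_i\leq\Gamma\qquad\Gamma\vdash P_2}
 {\Gamma\vdash\matchv{u}{\s{c}(x_1,\ldots,x_n)}{P_1}{P_2}}\\ \\
(\w{in})\ \infer{\Delta,x:X\vdash P\qquad X\subseteq G_s\qquad
 \Delta\oplus s\cdot\tr X\leq\Gamma\qquad\Gamma\vdash[K]}{\Gamma\vdash s(x).P,K}\\ \\
(\w{out})\ \infer{s\cdot W_s\oplus e\cdot G_s\leq\Gamma}{\Gamma\vdash\emit{s}{e}}\qquad
(\underline{\w{out}})\ \infer{Y\subseteq G_s\qquad
 s\cdot(W_s\cup\tr Y)\oplus e\cdot(G_s\setminus Y)\leq\Gamma}{\Gamma\vdash\emit{s}{e}}
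\end{array}
\]}
\caption{Demands and typing rules}\label{type-table}
\end{table}

The rule $(\underline{\w{out}})$ is needed only at run time, because an
emission persists after it has been read. A receiver takes the rights $X$ on
the value and leaves its own tokens $\tr X$ with the emission, so that no
other receiver can claim the same rights. This refines the marking of
emissions in \cite{AD08}. The rule $(\w{out})$ is the case $Y=\emptyset$.

\begin{example}
In the program of section \ref{intro-sec}, let $s$ be shared, let $t$ be
exclusive, and give $\ell$ a set sort. Then $\w{Handle}$ is an iterator and
the program is raw-free. Take $G_t=\emptyset$ and
$G_s=\set{\tn\,\s{req}_1\tw}$. Give $q$ the usage $\set{\s{req}_1\tw}$ and
$\ell$ the usage $\s{tl}^*\s{hd}\,\s{req}_1\tw$. In $\w{Server}$ and
$\w{Handle}$, give $s$ the usage $\tn^*\tr\,\tn\,\s{req}_1\tw$. In
$\w{Client}$ and $\w{Wait}$, give $t$ the usage $\set{\tn^k\tw\mid k\geq1}$.
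With all other usages empty, this annotation is valid. The client spends
$\tn\tw$ on its request and passes the other tokens to its continuation.
\end{example}

\section{Results}\label{results-sec}
We fix a valid annotation and begin with the structural properties of the
system.

\begin{lemma}[weakening]\label{weak-lemma}
If $\Gamma\vdash P$ and $\Gamma\oplus\Delta$ is defined then
$\Gamma\oplus\Delta\vdash P$. A variable that is not free in $P$ can be removed
from the context. Typing is invariant under structural equivalence.
\end{lemma}

\begin{lemma}[substitution]\label{sub-lemma}
If $\Gamma,x:X\vdash P$, the value $v$ has the sort of $x$ under $\Gamma$, and
$\Gamma\oplus v\cdot X$ is defined, then $\Gamma\oplus v\cdot X\vdash[v/x]P$.
\end{lemma}

At the end of an instant, the resources can be distributed among the
continuations before the order of the lists is chosen.

\begin{lemma}[end of instant]\label{eoi-lemma}
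Let $\Gamma\vdash S$, where $S$ is a suspended product of threads which emits
$E$ and whose receptions have the continuations $K_1,\ldots,K_m$. There are
contexts $\Delta_j$ with the sorts of $\up\Gamma$ such that
$\bigoplus_j\Delta_j\leq\up\Gamma$ and $\Delta_j\vdash V(K_j)$ for all $j$ and
all $V\Vdash E$.
\end{lemma}

From now on, contexts of running programs declare signal names only, and
$\w{Pr}(\Gamma)$ is the set of programs typable in $\Gamma$. We put
$\Gamma(\tau)=\Gamma$ and $\Gamma(N)=\up\Gamma$.

\begin{theorem}[subject reduction]\label{sr-thm}
If $\Gamma\vdash P$ and $P\act{\alpha}Q$ with $\alpha\in\set{\tau,N}$, then
$\Gamma(\alpha)\vdash Q$.
\end{theorem}

\begin{lemma}[commutation]\label{comm-lemma}
Let $\Gamma\vdash P$.
\begin{enumerate}
\item At most one thread of $P$ emits on any given exclusive signal.
\item If $P\act{\tau}P_i$ for $i=1,2$, then $P_1=P_2$ or there is a $Q$ with
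$P_i\act{\tau}Q$ for $i=1,2$.
\item If $P\wact{\tau}S$ and $S$ is suspended, then every maximal sequence of
$\tau$ transitions from $P$ is finite and ends in $S$.
\end{enumerate}
\end{lemma}

We model the environment by typed programs. The {\em observers}
$C:\Gamma\to\Gamma'$ are the finite compositions of
\[
([~]\mid R):\Gamma\to\Gamma\oplus\Delta\quad\mbox{where }\Delta\vdash R,
\qquad\mbox{and}\qquad\nu s\,[~]:(\Gamma,s:X)\to\Gamma.
\]
An observer may use any typable equations. The following definition is a typed
form of the contextual bisimulations of \cite{HY95,A07}.

\begin{definition}[contextual bisimulation]
A family of symmetric relations ${\cal R}_\Gamma$ on $\w{Pr}(\Gamma)$ is a
contextual bisimulation if $P\mathrel{{\cal R}_\Gamma}Q$ implies:
\begin{enumerate}
\item if $P\act{\alpha}P'$ with $\alpha\in\set{\tau,N}$, then
$Q\wact{\alpha}Q'$ and $P'\mathrel{{\cal R}_{\Gamma(\alpha)}}Q'$ for some $Q'$;
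\item if $P\searrow s$, then $Q\wact{\tau}Q'\searrow s$ for some $Q'$;
\item $C[P]\mathrel{{\cal R}_{\Gamma'}}C[Q]$ for every observer
$C:\Gamma\to\Gamma'$.
\end{enumerate}
We write $\simeq$ for the largest contextual bisimulation.
\end{definition}

As usual, each $\simeq_\Gamma$ is an equivalence. We extend $\sim$ to closed
terms as follows: $P\sim Q$ if $P=\theta M$ and $Q=\theta'M$, where $M$ is well
sorted and $\theta,\theta'$ substitute values for the same variables, with
$\theta z\sim\theta'z$ at the sort of $z$. These are equalities of syntax
trees, up to renaming of bound variables.

\begin{lemma}\label{key-lemma1}
Let $P,Q\in\w{Pr}(\Gamma)$. If $P\wact{\tau}Q$ or $P\sim Q$, then
$P\simeq_\Gamma Q$.
\end{lemma}

\begin{definition}[invariance]
Let ${\cal R}$ be a contextual bisimulation. A continuation $K$ is
${\cal R}$-{\em invariant} if
$V(\theta K)\mathrel{{\cal R}_\Delta}V'(\theta K)$ whenever:
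\begin{enumerate}
\item $\theta$ substitutes values for the variables of $K$, and $\theta$ and
$E$ are well sorted under some $\Sigma$;
\item $E$ has at most one value on each exclusive signal, and $V,V'\Vdash E$;
\item $\Delta$ has the sorts $\up\Sigma$ and types both calls.
\end{enumerate}
\end{definition}

We call a contextual bisimulation a {\em congruence} if all its components are
equivalences.

\begin{lemma}\label{key-lemma2}
(1) A continuation with no raw dereference is $\simeq$-invariant.

\noindent(2) Let ${\cal R}$ be a congruence and let $\Gamma\vdash P$. If the
continuations of $P$ are ${\cal R}$-invariant and $P\act{N}P_i$ for $i=1,2$,
then $P_1\mathrel{{\cal R}_{\up\Gamma}}P_2$.
\end{lemma}

An {\em experiment} $\xi:\Gamma\to\Gamma'$ is a composable sequence of
observers and of letters $N:\Delta\to\up\Delta$. We write $P\wact{\xi}P'$ if
$P'$ is reached by performing the elements of $\xi$ in order, where an
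observer $C$ turns $Q$ into $C[Q]$. Any number of $\tau$ transitions may occur
at any point, except after a final $N$. So the environment can add threads in
the middle of any instant, and an input action $sv$ is the observer
$[~]\mid\emit{s}{v}$. The continuations of $\xi$ are those of the programs it
adds.

\begin{theorem}[determinacy]\label{det-thm}
Let $\Gamma\vdash P$, let $\xi:\Gamma\to\Gamma'$ be an experiment, and suppose
$P\wact{\xi}P_i$ for $i=1,2$.
\begin{enumerate}
\item If $P$ and $\xi$ are raw-free, then $P_1\simeq_{\Gamma'}P_2$.
\item More generally, $P_1\simeq_{\Gamma'}P_2$ if those continuations of $P$
and $\xi$ that have a raw dereference are $\simeq$-invariant.
\item If ${\cal R}$ is a congruence, all continuations of $P$ and $\xi$ are
${\cal R}$-invariant, and $\xi$ ends with $N$, then
$P_1\mathrel{{\cal R}_{\Gamma'}}P_2$.
\end{enumerate}
\end{theorem}

Next we compare the two systems. `Typable in \cite{AD08}' includes the
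semantic hypothesis of that paper, and it refers to programs without run-time
marks.

\begin{proposition}\label{embed-prop}
The types of \cite{AD08} translate into sorts and a valid annotation such that
$\approx$, restricted to typable programs, is a congruence, and every program
typable in \cite{AD08} is typable and has only $\approx$-invariant
continuations.
\end{proposition}

Parts (2) and (3) of theorem \ref{det-thm} therefore apply to these programs.
The experiment $N^k$ gives the following.

\begin{corollary}\label{old-cor}
If $P$ is typable in \cite{AD08} and $P\,(\wact{N})^k\,P_i$ for $i=1,2$, then
$P_1\approx P_2$.
\end{corollary}

Labelled bisimilarity implies the typed bisimilarity of \cite{AD08} on
programs typable there \cite[proposition 15]{AD08}. So the corollary implies
\cite[theorem 18]{AD08}.

It is suggested in \cite[remark 4]{AD08} that the programmer give the kinds
of the signals and that the usages be inferred. This can be done although our
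usages range over all sets of tokens. The {\em typability problem} takes a
finite set of sorts, finitely many well-sorted equations, and a well-sorted
program $P$. It asks for a valid annotation and a context $\Gamma$ with
$\Gamma\vdash P$, where the run-time rule $(\underline{\w{out}})$ is not used.

\begin{theorem}[inference]\label{inf-thm}
If an instance of the typability problem has a solution, then it has a least
one. Deciding whether it has a solution is coNP-complete.
\end{theorem}

Thus the hypotheses of theorem \ref{det-thm}(1) on a program can be checked by
an algorithm. Our last result shows that part (2) cannot be dispensed with.

\begin{theorem}[limits]\label{limit-thm}
(1) Every recursively enumerable set of programs that contains all the
programs typable in \cite{AD08} also contains a non-deterministic program: one
with two $N$-successors, exactly one of which ever emits on a free signal.

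\noindent(2) There is a program typable in \cite{AD08} that is not
$\simeq$-equivalent to any typable raw-free program, whatever additional
sorts, equations, and function symbols the latter may use.
\end{theorem}

\section{Conclusion}
Once usages are sets of access paths, the five kinds of \cite{AD08} reduce to
two kinds of signals, and composition reduces to disjoint union. The
restrictions on time and on nesting disappear, determinacy holds in every
typed interaction, and the usages can be inferred. We have not inferred the
sorts, and the function symbols remain trusted primitives. We also do not know
whether a decidable discipline more liberal than the raw-free one captures all
the programs of \cite{AD08} {\em up to equivalence}. The proof of theorem
\ref{limit-thm}(2) shows that it would have to let programs break symmetries
between names.

\appendix

\section{Typing examples}
The first three examples are raw-free. They use signals in ways that none of
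the five kinds of \cite{AD08} allows.

\begin{example}[schedules]
The following thread emits in instant $k$ on the exclusive signal at position
$k$ of a list, counting from $0$:
\[
\w{Play}(\ell)=\matchv{\ell}{\s{cons}(t,\ell')}
{(\emit{t}{*}\mid\s{pause}.\w{Play}(\ell'))}{0}~.
\]
The least usage of $\ell$ is $\set{\s{tl}^k\,\s{hd}\,\tn^k\tw\mid k\geq0}$.
Every position has a different usage, so no regular type describes the list.
The program $\w{Play}([t;t;t'])\mid\w{Play}([t';t';t])$ is typable. A schedule
can also be sent on a signal $s$, by including this usage in $G_s$.
\end{example}

\begin{example}[broadcast of an affine value]
Let $s,t$ be exclusive, with $G_s=\set{\tw,\tn\tw}$ and $G_t=\emptyset$. The
program
\[
\emit{s}{t}\ \mid\ s(x).\emit{x}{v_1},0\ \mid\
s(x).(\s{pause}.\emit{x}{v_2}),0
\]
is typable. Both receivers obtain $t$. The first claims $\tr\tw$ and the second
claims $\tr\tn\tw$.
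\end{example}

\begin{example}[pure signals]
In the SL model \cite{BS96} signals carry no information. They may have many
emitters and be tested within the instant. Every such program is typable with
one shared sort and empty usages.
\end{example}

\begin{example}[why (S3) is needed]
Let $\ell$ have a set sort, let $t$ be shared, and consider
\[
A(\ell,o)=\nu t\,(\emit{t}{\ell}\mid\emit{t}{[\s{tt};\s{ff}]}\mid
\s{pause}.B(\w{length}(!t),o)),\qquad B(n,o)=\emit{o}{n}~.
\]
The function $\w{length}$ respects $\sim$. However, the value emitted on $o$ is
$1$ for $\ell=[\s{tt};\s{ff}]$ and $2$ for $\ell=[\s{ff};\s{tt}]$, because
emitted values are collected up to equality and not up to $\sim$.
\end{example}

\section{Proofs}

\subsection{Proof of lemmas \ref{weak-lemma} and \ref{sub-lemma}}
Every token has a unique normal form
\begin{equation}\label{nf}
d_1\tn^{k_1}\,\tr\,d_2\tn^{k_2}\,\tr\cdots\tr\,d_m\tn^{k_m}\,\tw,
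\end{equation}
where the $d_j$ are words of selectors. Hence prefixing by a letter is
injective, and the map $X\mapsto\tn X$ commutes with $\s{c}_i^{-1}$ and with
$\w{elt}$. The following properties are then immediate by induction on
expressions.
\begin{description}
\item[(D1)] If $r\cdot X$ is defined and $Y\subseteq X$, then $r\cdot Y$ is
defined and $r\cdot Y\leq r\cdot X$.
\item[(D2)] If $X\cap Y=\emptyset$ and $e\cdot(X\cup Y)$ is defined, then it
equals $e\cdot X\oplus e\cdot Y$.
\item[(D3)] If $e\cdot X$ is defined and $e\eval v$, then $v\cdot X=e\cdot X$.
\item[(D4)] $v\cdot\tn X=\tn(v\cdot X)$, and each side is defined when the
other is.
\end{description}

Weakening is proved by induction on the derivation. In $(\w{par})$ the extra
tokens go to one premise. A demand mentions only variables of its expression,
so a variable that is not free can be erased from the whole derivation.
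Invariance under the structural laws follows from these two facts and from the
associativity and commutativity of $\oplus$.

For substitution, take the bound variables fresh for $v$. For a resource
$\Theta$ that occurs in the derivation, let $\Theta^v$ result by replacing its
part $x\cdot Y$ with $v\cdot Y$. Here $Y\subseteq X$, and $v\cdot X$ is disjoint
from $\Gamma$. So by (D1) and (D2), the map $\Theta\mapsto\Theta^v$ is defined
and preserves $\leq$ and $\oplus$. Induction on $r$ gives
$([v/x]r)\cdot Z=(r\cdot Z)^v$ for each demand in the derivation. If $x$ is a
signal, then $v$ is a name of the same sort, so $G_v=G_x$ and $W_v=W_x$. Thus
the map turns each rule instance into a rule instance. Finally, (S1)--(S3) are
stable under substitution. \qed

\subsection{Proof of lemma \ref{eoi-lemma}}
The threads of $S$ are typed in disjoint parts of $\Gamma$. Let
$K_j=A(\vc{r})$. Call a {\em leaf} of $K_j$ an occurrence $o$ of a name or of a
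dereference that is not below a function symbol. If $o$ is reached in $r_i$ by
the word of selectors $d$, put $Y_o=\set{p\mid dp\in X^A_i}$ and
$Z_o=\w{elt}(Y_o)$. The demand in $[\w{rec}]$ is the sum of
\[
t\cdot\tn Y_o\quad\mbox{for the leaves }t,\qquad\qquad
s\cdot\tr\,\tn Z_o\quad\mbox{for the leaves }{!s},
\]
and in the second case $\tn Z_o\subseteq G_s$. The outermost function symbols
receive the empty usage. Therefore the demand in $(\w{rec})$ for $V(K_j)$ is the
sum of the $t\cdot Y_o$ and the $V(s)\cdot Y_o$, provided this sum is defined.

For each $s$ and each $v\in E(s)$, choose a thread that emits $v$ on $s$.
Distinct pairs $(s,v)$ give distinct threads. By (D3), the context of the
chosen thread contains $s\cdot\tr Y$ and $v\cdot(G_s\setminus Y)$ for some $Y$.
Let $o$ range over the leaves $!s$ of all the $K_j$. The resources
$s\cdot\tr\,\tn Z_o$ and $s\cdot\tr Y$ are pairwise disjoint. So the $\tn Z_o$
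are disjoint subsets of $G_s\setminus Y$. By (D1), (D2), and (D4), the
resources $\tn(v\cdot Z_o)$ are defined, and they are disjoint parts of the
context of the chosen thread.

It follows that all the resources $t\cdot Y_o$ and $v\cdot Z_o$ are pairwise
disjoint and included in $\up\Gamma$. Let $\Delta_j$ be the sum of those for
which $o$ is a leaf of $K_j$. It does not depend on $V$. If $o$ is a leaf $!s$
and $V(s)=[v_0;\ldots;v_{n-1}]$, then the $v_k$ are distinct, and (D1) gives
\[
V(s)\cdot Y_o=\bigoplus_k v_k\cdot\set{p\mid\s{tl}^k\,\s{hd}\,p\in Y_o}
\leq\bigoplus_k v_k\cdot Z_o~.
\]
Hence $\Delta_j\vdash V(K_j)$. \qed

\subsection{Proof of theorem \ref{sr-thm}}
Well-sortedness is preserved because it is stable under substitution, and
because a value of sort $\sigma$ under $\Sigma$ has sort $\up\sigma$ under
$\up\Sigma$. By $(\nu)$ and lemma \ref{weak-lemma}, we may assume that $P$ is a
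product of threads. For $\alpha=N$ we apply lemma \ref{eoi-lemma}, $(\w{par})$,
and weakening. For $\alpha=\tau$ it suffices to look at the threads involved.

\Item{{\em Call.}} By (D3), $\bigoplus_i v_i\cdot X^A_i\leq\Gamma$. We conclude
by the validity of the annotation, substitution, and weakening.

\Item{{\em Matching.}} A name matching or a failed pattern matching leads to a
branch typed in $\Gamma$. For a successful one, we use
$\s{c}(\vc{v})\cdot\bigcup_i\s{c}_iX_i=\bigoplus_i v_i\cdot X_i$ and
substitution.

\Item{{\em Reception.}} Let $\emit{s}{e}$ be typed by $(\underline{\w{out}})$
with the set $Y$, let $e\eval v$, and let $s(x).P',K$ be typed with the premise
$\Delta,x:X\vdash P'$. Then
\[
s\cdot(W_s\cup\tr Y)\ \oplus\ e\cdot(G_s\setminus Y)\ \oplus\ \Delta\ \oplus\
s\cdot\tr X\ \leq\ \Gamma~.
\]
Since the sum is defined, $X\subseteq G_s\setminus Y$. Put $Y'=Y\cup X$. By
(D2) and (D3), the same sum equals
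\[
\big(s\cdot(W_s\cup\tr Y')\oplus e\cdot(G_s\setminus Y')\big)\ \oplus\
\big(\Delta\oplus v\cdot X\big)~.
\]
The first part types $\emit{s}{e}$. The second types $[v/x]P'$ by
substitution. \qed

\subsection{Proof of lemma \ref{comm-lemma}}
(1) Two such threads would both need the pair $(s,\tw)$.

\Item{(2)} A $\tau$ transition rewrites exactly one thread, and this thread is
not an emission. So transitions that rewrite different threads commute. A call
or a matching has only one transition. A reception on an exclusive signal has
only one emission to read, by (1). A reception on a shared signal ignores the
value, by (S1). So transitions that rewrite the same thread have the same
result.

\Item{(3)} By (2) and induction on $n$, if $P$ reaches $S$ in $n$ steps and
$P\act{\tau}P'$, then $n\geq1$ and $P'$ reaches $S$ in $n-1$ steps. \qed

\subsection{Proof of lemma \ref{key-lemma1}}\label{sim-sec}
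The relation $\sim$ on terms is reflexive and symmetric, and it is preserved by
parallel composition. Related programs have the same outer form. Related
emissions or receptions are on the same signal. We record five more properties
of related terms $\theta M$ and $\theta'M$.
\begin{description}
\item[(a)] Related expressions have related values, since constructors and
function symbols preserve $\sim$.
\item[(b)] Related calls, and related matchings other than iterations, reduce
to related programs. For calls, use (a) and take the body of the equation as
the new $M$. Related names are equal. Related values of a data sort that is
not a set sort have the same constructor, and we extend $\theta,\theta'$ with
their related arguments. On a set sort the pattern is $\s{nil}$, by (S2), and
related lists have the same length.
\item[(c)] Related receptions that read related values become related
programs. It suffices to extend $\theta,\theta'$ with these values.
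\item[(d)] Related iterations run over related lists $[v_1;\ldots;v_n]$ and
$[v'_1;\ldots;v'_n]$, with related values $\vc{w},\vc{w}'$ for $\vc{y}$. In the
notation of section \ref{sort-sec}, the first one unfolds by $\tau$ transitions
to
\[
\prod_k\,[v_k/x,\vc{w}/\vc{y}]P\ \mid\ [\vc{w}/\vc{y}]Q,
\]
and the second one unfolds likewise. The two instances of $Q$ are related. For
any permutation $\pi$ with $v_k\sim v'_{\pi(k)}$ for all $k$, the $k$-th factor
of the first product is related to the $\pi(k)$-th factor of the second.
\item[(e)] Let $K\sim K'$, and suppose $V(s)\sim V'(s)$ at the sort of each
occurrence of $!s$. Then $V(K)\sim V'(K')$ under the shifted sorts. To see
this, replace each dereference in $M$ with a new variable and use
${\sim_\sigma}\subseteq{\sim_{\up\sigma}}$.
\end{description}

For $P,Q\in\w{Pr}(\Gamma)$, let $P\mathrel{{\cal S}_\Gamma}Q$ if
\[
P\wact{\tau}\nu\vc{s}\,P_0,\qquad Q\wact{\tau}\nu\vc{s}\,Q_0,\qquad P_0\sim Q_0
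\]
for some $\vc{s},P_0,Q_0$. We can take $P_0$ and $Q_0$ to be products of
pairwise related threads. The family ${\cal S}$ is symmetric and contains the
pairs in the statement, so it is enough to show that it is a contextual
bisimulation. All the programs below are typable by theorem \ref{sr-thm}.

Closure under observers follows from $R\sim R$. If $P\searrow s$, then the
emission persists in $P_0$, so $\nu\vc{s}\,Q_0\searrow s$.

Suppose $P\act{\tau}P'$. By lemma \ref{comm-lemma}(2), $P'$ reduces either to
$\nu\vc{s}\,P_0$ or to a $\tau$-successor of it. In the first case
$P'\mathrel{{\cal S}_\Gamma}Q$. In the second case, if the step is not that of
an iteration, then $Q_0$ matches it by (a), (b), and (c). If it is, we unfold
the iteration completely on both sides and use (d). Again
$P'\mathrel{{\cal S}_\Gamma}Q$.

Suppose $P\act{N}P'$ with the lists $V$. Then $P=\nu\vc{s}\,P_0$, and $Q_0$ is
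suspended too. We choose lists $V'$ for $Q_0$. If $s$ is exclusive, then by
lemma \ref{comm-lemma}(1) and (a), the lists $V(s)$ and $V'(s)$ are both empty
or are related singletons. If $s$ is shared with a rigid payload, then by (a)
both programs emit the same set on $s$, and we take $V'(s)=V(s)$. The other
signals are not dereferenced, by (S3), and any order will do. By (e), the
resulting successor $Q'$ satisfies $P'\mathrel{{\cal S}_{\up\Gamma}}Q'$. \qed

\subsection{Proof of lemma \ref{key-lemma2}}
(1) If $s$ is exclusive, then $V(s)=V'(s)$. If $s$ is shared, then the two
lists are permutations of each other and every occurrence of $!s$ has a set
sort. So $V(\theta K)\sim V'(\theta K)$ by (e), and lemma \ref{key-lemma1}
applies.

\Item{(2)} Write $P=\nu\vc{s}\,S$ with $\Gamma_0\vdash S$, where $\Gamma_0$
extends $\Gamma$ to $\vc{s}$ and $S$ is a product of threads that emits $E$.
Then $P_i=\nu\vc{s}\,\prod_jV_i(K_j)$ with $V_i\Vdash E$. Take the $\Delta_j$ of
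lemma \ref{eoi-lemma}. By lemma \ref{comm-lemma}(1) and invariance,
$V_1(K_j)\mathrel{{\cal R}_{\Delta_j}}V_2(K_j)$. We replace $V_1(K_j)$ with
$V_2(K_j)$ for one $j$ at a time. The product $R$ of the other factors is
typable in the complement of $\Delta_j$ in $\up\Gamma_0$, whichever lists these
factors use. So $\nu\vc{s}\,([~]\mid R)$ is an observer from $\Delta_j$ to
$\up\Gamma$, and each replacement stays within ${\cal R}_{\up\Gamma}$. We
conclude by transitivity. \qed

\subsection{Proof of theorem \ref{det-thm}}
We start with (3). Observers compose, and $Q\wact{\tau}Q'$ implies
$C[Q]\wact{\tau}C[Q']$. So we may assume $\xi=C_1N\cdots C_kN$, and that the two
computations have the form
\[
Q_i^0=P,\qquad C_h[Q_i^{h-1}]\wact{N}Q_i^h\quad(1\leq h\leq k),\qquad
Q_i^k=P_i~.
\]
All these programs are typable. Their continuations are instances of those of
$P$ and $\xi$, so they are ${\cal R}$-invariant. We show
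$Q_1^h\mathrel{\cal R}Q_2^h$ by induction on $h$. The case $h=0$ is
reflexivity. For $h\geq1$ we have
$C_h[Q_1^{h-1}]\mathrel{\cal R}C_h[Q_2^{h-1}]$, and hence
\[
C_h[Q_2^{h-1}]\wact{\tau}S\act{N}Q\quad\mbox{with}\quad
Q_1^h\mathrel{\cal R}Q~.
\]
By lemma \ref{comm-lemma}(3), $S$ is the only suspended reduct of
$C_h[Q_2^{h-1}]$, so also $S\act{N}Q_2^h$. Lemma \ref{key-lemma2}(2) gives
$Q\mathrel{\cal R}Q_2^h$, which completes the induction.

In (2), all the continuations are $\simeq$-invariant by lemma
\ref{key-lemma2}(1). Let $Q_1,Q_2$ be the programs reached just after the last
$N$ of $\xi$, or let both be $P$ if there is no $N$. By (3), $Q_1\simeq Q_2$.
The rest of $\xi$ composes to an observer $C$ with $C[Q_i]\wact{\tau}P_i$. By
lemma \ref{key-lemma1}, $P_1\simeq C[Q_1]\simeq C[Q_2]\simeq P_2$. Part (1) is a
special case of (2). \qed

\subsection{Proof of proposition \ref{embed-prop}}
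We refer to the rules in \cite[table 4]{AD08}, and in this proof
$\sigma,\rho$ are types of that paper. They are inductive types, set types,
and signal types $\w{Sig}_u(\sigma)$. The usage $u$ gives each instant $k$ a
triple $u(k)$, which bounds the emissions, the receptions, and the
dereferences. In kinds $1$ to $5$, the triples result from
\[
(\infty,0,\infty),\quad(1,\infty,\infty),\quad(\infty,0,1),\quad(1,0,1),\quad
(1,1,0),
\]
respectively, by changing some $1$'s to $0$'s. Usages are added and compared
within one kind, and $1\oplus1$ is undefined. Payloads, constructor arguments,
and parameters have {\em uniform} types, which are constant in time. Payloads
of kinds $1$ and $2$, the types of function symbols, and the data types that
can be added to themselves are {\em non-affine}, that is, they contain no $1$.

\Item{{\em Sorts.}} Each inductive or set type $\rho$ becomes a data sort
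$|\rho|$ with the same constructors. We declare no set sorts, and $\up$ is the
identity. If $u$ has kind $i$, the sort $|\w{Sig}_u(\sigma)|$ is the pair
$(i,\sigma)$. Its payload is $|\sigma|$, and it is exclusive when
$i\in\set{2,4,5}$. Receptions occur only in kinds $2$ and $5$, so (S1)--(S3)
hold vacuously. A non-affine type is determined by its sort, so the assumption
of \cite{AD08} that function symbols preserve types implies that they preserve
sorts.

\Item{{\em Usages.}} Let the sets $\tok{\rho}$ be the least solution of
\[
\begin{array}{rcl}
\tok{\w{Sig}_u(\sigma)}&=&\set{\tn^k\tw\mid u(k)_1=1}\ \cup\
\bigcup\set{\tn^k\tr\tok{\sigma}\mid u(k)_2=1\mbox{ or }u(k)_3=1},\\[.5ex]
\tok{\rho}&=&\bigcup\set{\s{c}_j\tok{\sigma_j}\mid
\s{c}:(\sigma_1,\ldots,\sigma_n)\to\rho,\ 1\leq j\leq n}
\quad\mbox{for a data type }\rho.
\end{array}
\]
Put $G_{(i,\sigma)}=\tok{\sigma}$, and $X^A_j=\tok{\sigma_j}$ if
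$A:(\sigma_1,\ldots,\sigma_n)$. The definition gives three facts. If $\rho$ is
non-affine, then $\tok{\rho}=\emptyset$. If $\sigma$ is uniform, then
$\tn\tok{\sigma}\subseteq\tok{\sigma}$. If $\rho_1\oplus\rho_2$ is defined, then
the three types have the same sort and $\tok{\rho_1\oplus\rho_2}$ is the
disjoint union of $\tok{\rho_1}$ and $\tok{\rho_2}$. So the translation
$\tok{\Gamma}$ of contexts preserves sums and the order.

By induction on the derivations of \cite{AD08}, the judgements
$\Gamma\vdash e:\rho$, $\Gamma\vdash[r]:\rho$, and $\Gamma\vdash P$ imply,
respectively,
\[
e\cdot\tok{\rho}\leq\tok{\Gamma},\qquad r\cdot\tn\tok{\rho}\leq\tok{\Gamma},
\qquad\tok{\Gamma}\vdash P~.
\]
The rules for variables follow from the three facts and from
$\tn\tok{\w{Sig}_{y^\omega}(\sigma)}\subseteq\tok{\w{Sig}_{xy^\omega}(\sigma)}$.
Constructors and pattern matchings use
$\s{c}_j^{-1}\tok{\rho}=\tok{\sigma_j}$. The result of a function symbol has the
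empty usage.

Now let $s:\w{Sig}_u(\sigma)$. An emission requires $u(0)_1\neq0$, and so
$W_s\subseteq\tok{\w{Sig}_u(\sigma)}$. A reception or a dereference requires
that the corresponding component of $u(0)$ be $1$, or that the kind be $1$ or
$2$, in which case $\tok{\sigma}=\emptyset$. Either way
$\tr\tok{\sigma}\subseteq\tok{\w{Sig}_u(\sigma)}$. This gives $(\w{in})$ with
$X=\tok{\sigma}$. It also gives the demand of $!s$, because
$\w{elt}(\tn\tok{\rho})=\tn\tok{\sigma}\subseteq\tok{\sigma}=G_s$ for a list or
set type $\rho$ over $\sigma$. The remaining rules translate to the rules of
the same name. In particular, the annotation is valid.

\Item{{\em Invariance.}} Programs over these sorts are simply typed. By fact
\ref{cong-fact} and theorem \ref{sr-thm}, the restriction of $\approx$ to the
sets $\w{Pr}(\Gamma)$ is a congruence. The semantic hypothesis of \cite{AD08}
says that $A(\vc{v})\approx A(\vc{v}')$ whenever $\vc{v}$ and $\vc{v}'$ are equal
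up to permutations at the set types. Function symbols are assumed there to
preserve this relation. In the definition of invariance, $V(s)=V'(s)$ for kinds
$2$ and $4$, while $!s$ has a set type for kinds $1$ and $3$. Kind $5$ is never
dereferenced. So the arguments of $V(\theta K)$ and $V'(\theta K)$ evaluate to
such vectors $\vc{v},\vc{v}'$. A call is bisimilar to the call on the values of
its arguments, and therefore $V(\theta K)\approx V'(\theta K)$. \qed

\subsection{Proof of theorem \ref{inf-thm}}
{\em Constraints.} The rules are syntax-directed, so only the usages in a
derivation are unknown. We take as unknowns the $X^A_i$, the $G_\sigma$, a set
$U_{M,x}$ for each occurrence $M$ of a subterm and each variable $x$ in scope,
and a set $Y_r$ for each occurrence $r$ of an expression that is not below a
function symbol. The signal of an emission or a reception counts as an
expression. We write $U_M$ for the resource given by the $U_{M,x}$. The
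constraints for an expression $r$ are:
\[
\begin{array}{ll}
r=x:&U_{r,x}\supseteq Y_r,\\
r=\s{c}(r_1,\ldots,r_n):&Y_{r_i}\supseteq\s{c}_i^{-1}Y_r,\quad
\bigoplus_iU_{r_i}\leq U_r,\\
r=f(\vc{r}):&Y_r=\emptyset,\\
r={!s}:&L\supseteq Y_r,\quad L\supseteq\s{tl}^{-1}L,\quad
Z\supseteq\s{hd}^{-1}L,\quad G_s\supseteq Z,\quad U_{r,s}\supseteq\tr Z,
\end{array}
\]
where $L$ and $Z$ are new unknowns.

The constraints for a program or a continuation $M$ are the side conditions of
its rule, with $U_{M'}$ as the context of each subterm $M'$. Each demand
$r\cdot T$ is replaced by $U_r$, together with the constraint $Y_r\supseteq T$.
Where the rule equates the context of the conclusion with that of a premise,
or with a sum of such contexts, we only ask that it include them. For each
equation $A(\vc{x})=P'$ we add $X^A_i\supseteq U_{P',x_i}$.

A typing gives a solution of the constraints. Conversely, in a solution,
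$r\cdot Y_r$ is defined and included in $U_r$, by (D1) and induction on $r$.
Then $U_M\vdash M$, by (D1), weakening, and induction on $M$. So a solution
gives a valid annotation and a typing of $P$.

Written out for each variable, the system has polynomial size. It consists of
{\em inclusions} of the forms
\[
\tw\in U,\qquad U\supseteq U',\qquad U\supseteq aU'\ \ (a\mbox{ a letter}),
\qquad U\supseteq a^{-1}U'\ \ (a\mbox{ a selector}),
\]
and of {\em tests} $U\cap U'=\emptyset$, possibly with $U=U'$. The inclusions
are monotone, so they have a least solution. A test that holds for some sets
also holds for smaller ones. Hence the system is solvable exactly when this
least solution passes the tests. This proves the first assertion.

\Item{{\em Upper bound.}} We show that the failure of a test is in NP. View
the unknowns as the states of a pushdown automaton. For a selector $a$, the
inclusions $U\supseteq U'$, $U\supseteq aU'$, $U\supseteq a^{-1}U'$, and
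$U\supseteq\tn U'$ are moves from $U'$ to $U$ that, respectively, do nothing,
push $a$, pop $a$, and {\em tick}. Let $F(I,J)$ be the set of pairs $(d,k)$ such
that some run with $k$ ticks leads from $I$ with the empty stack to $J$ with
the stack $d$.

A token belongs to an unknown in the least solution exactly when a finite
chain of inclusions produces it from $\tw$. No inclusion removes a letter
$\tr$, and the moves above change only the part of a token before its first
$\tr$. So the token (\ref{nf}) is in $U$ if and only if there are unknowns
$I_j,J_j$, for $1\leq j\leq m$, such that:
\begin{itemize}
\item $J_1=U$, and $(d_j,k_j)\in F(I_j,J_j)$ for all $j$;
\item $\tw\in I_m$ and $I_j\supseteq\tr J_{j+1}$, for $j<m$, are inclusions of
the system.
\end{itemize}
Thus $U\cap U'\neq\emptyset$ if and only if there are two sequences of the same
length, with $J_1=U$ and $J'_1=U'$, that satisfy the second condition and
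\begin{equation}\label{meet}
F(I_j,J_j)\cap F(I'_j,J'_j)\neq\emptyset\qquad\mbox{for all }j.
\end{equation}
If a pair $(J_j,J'_j)$ repeats, we can cut out the part between its
occurrences. So we may guess sequences of polynomial length.

It remains to check one condition (\ref{meet}) in NP. Take the automaton and a
reversed copy, in which the moves are turned around and push and pop are
exchanged. Add a move from $J_j$ in the first to $J'_j$ in the second. Let a
tick read the letter $+$ in the first and the letter $-$ in the second. Start
at $I_j$ in the first and accept at $I'_j$ in the second, both with the empty
stack. Condition (\ref{meet}) holds exactly when some accepted word has as many
$+$ as $-$. The accepted language has a context-free grammar of polynomial
size. From a grammar one can compute, in polynomial time, an existential
Presburger formula that defines the vectors of letter counts of its words
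\cite{VSS05}. Satisfiability of such formulas is in NP, as required.

\Item{{\em Lower bound.}} We reduce subset sum to non-typability, using its
standard encoding by grammars. Let $a_1,\ldots,a_m,b$ be given in binary. With
the productions $D_0\to\w{tick}$ and $D_{j+1}\to D_jD_j$, a number $a$ is
represented by the product $\hat a$ of the $D_j$ for its binary digits equal to
$1$. Add $S\to S_1\cdots S_m$, $S_i\to\varepsilon$, $S_i\to\hat a_i$, and
$S'\to\hat b$. The usual construction gives a pushdown automaton of polynomial
size, with two initial states $q_1,q_2$ and a final state $q_f$. Consider its
runs to $q_f$ that start and end with the empty stack. Their numbers of ticks
are the subset sums if they start at $q_1$, and just $b$ if they start at
$q_2$.

Take an exclusive sort $\sigma$ whose payload has the single value $*$, and a
data sort $\delta$ with $\s{leaf}:(\sigma)\to\delta$ and a constructor
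$\s{a}:(\delta)\to\delta$ for each stack symbol. The shift is the identity.
Each state $q$ gives an identifier $A_q(z)$, whose parameter has a usage $X_q$.
Its body has one alternative for each move from $q$ to a state $q'$, and one
more if $q=q_f$:
\[
\begin{array}{l|l|l}
\mbox{move}&\mbox{alternative}&\mbox{condition for validity}\\\hline
\mbox{do nothing}&A_{q'}(z)&X_q\supseteq X_{q'}\\
\mbox{push }\s{a}&A_{q'}(\s{a}(z))&X_q\supseteq\s{a}_1^{-1}X_{q'}\\
\mbox{pop }\s{a}&\matchv{z}{\s{a}(z')}{A_{q'}(z')}{0}&X_q\supseteq\s{a}_1X_{q'}\\
\mbox{tick}&\s{pause}.A_{q'}(z)&X_q\supseteq\tn X_{q'}\\
q=q_f&\matchv{z}{\s{leaf}(t)}{\emit{t}{*}}{0}&\s{leaf}_1\tw\in X_q
\end{array}
\]
Alternatives are joined by $\nu s\,[s=s]P_1,P_2$, which types both branches in
the same context. So an annotation is valid exactly when the conditions in the
table hold. The least $X_q$ consists of the tokens $d\,\s{leaf}_1\tn^k\tw$ such
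that a run with $k$ ticks leads from $q$ with the stack $d$ to $q_f$ with the
empty stack. Therefore $A_{q_1}(\s{leaf}(t))\mid A_{q_2}(\s{leaf}(t))$ is typable
if and only if $b$ is not a subset sum. \qed

\subsection{Proof of theorem \ref{limit-thm}}
In both constructions all the signals have kind $1$, apart from those hidden in
$\s{pause}$.

\Item{(1)} For a two-counter machine $M$, let $\w{Run}_M(o)$ simulate one step
of $M$ in each instant, on unary numerals, and emit on $o$ when $M$ halts. Let
$B_M(\ell,o)$ call $\w{Run}_M(o)$ if the list $\ell$ begins with $\s{tt}$, and
become $0$ otherwise. Put
\[
P_M=\nu s\,(\emit{s}{\s{tt}}\mid\emit{s}{\s{ff}}\mid\s{pause}.B_M(!s,o))~.
\]
If $M$ does not halt, then $B_M(\ell,o)$ suspends in every instant and never
emits, so $B_M(\ell,o)\approx0$ for all $\ell$. The semantic hypothesis then
holds, and $P_M$ is typable in \cite{AD08}. If $M$ halts, then exactly one of
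the two $N$-successors of $P_M$ ever emits on a free signal. A set that
violates the statement would therefore contain $P_M$ exactly when $M$ does not
halt, and it could not be recursively enumerable.

\Item{(2)} A {\em square} on the names $a,b$ is a set of values
\[
\set{\s{e}(a,t_0,t_1),\ \s{e}(b,t_1,t_2),\ \s{e}(a,t_2,t_3),\ \s{e}(b,t_3,t_0)},
\]
where $t_0,\ldots,t_3$ are distinct. This is the $4$-cycle known from
object-creating queries (see \cite{VVAG97}). If $a\neq b$, then no involution
$\rho$ of the names that exchanges $a$ and $b$ preserves a square. Indeed,
$\rho$ would send the first value to the second or to the fourth. This gives
$\rho^2t_0=t_2$ or $\rho^2t_1=t_3$.

Let $B(\ell,o)$ test, by nested matchings, whether $\ell$ has the form $[a;b]$.
If so, it generates $t_0,\ldots,t_3$ and emits the square on $o$. Otherwise it
becomes $0$. The programs $B([a;b],o)$ and $B([b;a],o)$ reduce
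deterministically to the same program, as the renaming $t_j\mapsto t_{j+1}$
(modulo $4$) shows. So
\[
\w{Cyc}=\s{pause}.B(!i,o)
\]
is typable in \cite{AD08}. Let $\Gamma$ be the translation of its context. It
declares $i$ and $o$, which are shared and have rigid payloads, and all the
usages involved are empty.

Suppose that $Q$ is raw-free and $Q\simeq_\Gamma\w{Cyc}$. Take fresh names
$a,b,\w{ok}$, and put
\[
R=\emit{i}{a}\mid\emit{i}{b}\mid\s{pause}.\s{pause}.T(!o,a,b,\w{ok}),
\]
where $T$ tests by matchings whether its list enumerates a square on $a,b$, and
if so emits on $\w{ok}$. The program $\w{Cyc}\mid R$ can emit on $\w{ok}$ after
two $N$ transitions, and so $Q\mid R$ can too. The last factor of $R$ emits
nothing in the first two instants, and only that factor knows $\w{ok}$. Erasing
it gives a computation
\[
Q\mid\emit{i}{a}\mid\emit{i}{b}\ \wact{\tau}\ S_0\ \act{N}\ Q_1\ \wact{\tau}\ S_1,
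\]
where $S_1$ is suspended and the set it emits on $o$ is a square on $a,b$.

Call a program {\em symmetric} if it can be written as
$\nu\vc{s}\,\prod_{j\in J}M_j$, with arbitrary terms $M_j$, so that
$\rho M_j\sim M_{j^*}$ for all $j$. Here $j\mapsto j^*$ is an involution of $J$,
and $\rho$ is a sort-preserving involution of the names that exchanges $a,b$,
permutes $\vc{s}$, and fixes the other names. The initial program is symmetric.
We claim that $S_1$ is symmetric. By property (a) of section \ref{sim-sec} and
the rigidity of the payload of $o$, this implies that $\rho$ preserves the
square, which is a contradiction.

We show first that the suspended reduct of a typable symmetric program, if
there is one, is symmetric. We process one orbit $\set{j,j^*}$ at a time. Its
terms have the same outer form, and transitions commute with $\rho$.
\begin{itemize}
\item We erase terms $0$. We split parallel compositions and pair the
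corresponding halves.
\item We open restrictions with fresh names $t_j,t_{j^*}$, which are equal if
$j=j^*$, and we let $\rho$ exchange them.
\item We reduce calls, and matchings other than iterations, in the one or two
terms of the orbit. Symmetry is preserved by (b).
\item If $M_j$ is a reception on $s$ and $M_h$ is an emission on $s$, we let
$M_j$ read $M_h$ and $M_{j^*}$ read $M_{h^*}$, and we use (a) and (c). When
$j=j^*$, we have $\rho s=s$ and these two readings agree. For if $s$ is
exclusive then $h=h^*$ by lemma \ref{comm-lemma}(1), and if $s$ is shared then
the value is ignored.
\item We unfold iterations completely and pair the factors by (d). When
$j=j^*$, the permutation $\pi$ in (d) must be an involution. In this case the
list is related to its image under $\rho$. So $\rho$ acts as an involution on
the $\sim$-classes of its elements, and it preserves their numbers of
occurrences. We let $\pi$ fix the positions in the fixed classes, and pair off
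the positions in the classes that are exchanged.
\end{itemize}
The first two operations decrease the total size of the terms, and the others
perform at least one $\tau$ transition. By lemma \ref{comm-lemma}(3), the
process ends in the suspended reduct. In particular, $S_0$ is symmetric, with
threads as its terms.

Now let $V$ be the lists used in $S_0\act{N}Q_1$, and let $!s$ occur in one of
the continuations that are started. If $s$ is exclusive, then
$\rho V(s)\sim V(\rho s)$ by lemma \ref{comm-lemma}(1) and (a). If $s$ is shared,
then its payload is rigid, so $\rho V(s)$ is a permutation of $V(\rho s)$. Since
$Q$ is raw-free, the occurrence has a set sort, and again
$\rho V(s)\sim V(\rho s)$. By (e), $Q_1$ is symmetric. Hence so is its
suspended reduct $S_1$, as claimed. \qed

\end{document}
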